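\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\def\rmi{{\rm i}}
\def\rme{{\rm e}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\U}{{\rm U}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\vfill
\begin{center}
{\Large\bf A criterion for the domain-wall/cosmology\\[3mm]
correspondence in four-dimensional supergravity}
\end{center}
\vfill
\begin{center}{\bf ABSTRACT}\end{center}
\begin{quote}
We determine which domain walls of gauged $D=4$ supergravity correspond to cosmologies of a real pseudo-supergravity theory. For any number of supersymmetries, any matter content and gauging, and for flat or curved walls, it is necessary and sufficient that the wall be invariant under a $\mathbb{Z}_4$ R-symmetry whose generator squares to $(-1)^F$. This symmetry determines the dual theory to all orders in the fermions, and the wall and the cosmology preserve equal numbers of supersymmetries. The condition holds for every wall of every $\U(1)$-gauged $N=2$ Maxwell-Einstein supergravity, where we give the pseudo-Killing spinors explicitly, and for the $\SU(3)\times\U(1)$ flow of $N=8$ supergravity. It fails for the $G_2$ flow, and for the generic member of a family of half-supersymmetric walls in an $N=2$ model with one hypermultiplet.
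\end{quote}
\vfill
\end{titlepage}

\section{Introduction}

The metric and scalar fields of a $D=4$ supergravity with gauge coupling constant $g$ are governed by a Lagrangian density of the form
\be\label{lag}
e^{-1}{\cal L}=\tfrac12R-\tfrac12h_{mn}\,\partial_\mu\phi^m\partial^\mu\phi^n-g^2V(\phi)\,.
\ee
Let $g>0$, let $\zeta$ be either $1$ or $\rmi$, and consider the model with coupling constant $\zeta g$ on configurations
\be\label{ansatz}
ds^2=\zeta^2dr^2+\rme^{2A(r)}d\hat s^2\,,\qquad \phi=\phi(r)\,.
\ee
Here $d\hat s^2$ is the metric of a simply connected 3-space of constant curvature $-\zeta^2k$, with $k=0,\pm1$. For $\zeta=1$ this space is Lorentzian and we have a domain wall, which is flat if $k=0$ and sliced by anti-de Sitter (adS) spaces if $k=1$. For $\zeta=\rmi$ it is Riemannian and we have a cosmology with time $t=r$. In both cases the field equations are
\be\label{eom}
\begin{gathered}
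3\big(\dot A^2+k\rme^{-2A}\big)=\tfrac12|\dot\phi|^2-g^2V\,,\qquad
\ddot A=k\rme^{-2A}-\tfrac12|\dot\phi|^2\,,\\
D_r\dot\phi+3\dot A\dot\phi=g^2\nabla V\,.
\end{gathered}
\ee
This is the domain-wall/cosmology (DW/C) correspondence \cite{CS,ST}.

An imaginary coupling constant is incompatible with the Majorana condition on the fermions, so the correspondence does not obviously extend to the full supergravity theory. Skenderis, Townsend and Van Proeyen \cite{STVP} showed that it does extend for the flat supersymmetric walls of one $N=2$ model with a single vector multiplet. Their cosmologies are supersymmetric solutions of a `pseudo-supergravity', in which the fermions obey the twisted reality conditions familiar from de Sitter (dS) supergravity \cite{PvNS,dWZ}. Bergshoeff et al.\ \cite{BHPRV} found examples in $D=9,10$ by treating the standard theories and Hull's starred theories \cite{Hull} as real slices of a complex action. Vaul\`a \cite{Vaula} gave an example based on $D=6$ supergravity.

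More is now known about the twisted theories themselves. Their Poincar\'e superalgebras have been classified \cite{GM}, the ungauged $N=2$ matter couplings that descend from type II$^*$ theories have been found \cite{MMP}, and pure $N=2$ dS supergravity has been completed to all orders in the fermions \cite{BLT}. Solutions of Killing spinor equations with imaginary Fayet-Iliopoulos (FI) terms were characterized in \cite{MP}, in a theory that is not itself supersymmetric. There is also a ghost-free version of the correspondence, which uses a nilpotent multiplet and in which supersymmetry is broken \cite{Gul1,Gul2}. As far as we know, however, there has been no way to decide whether a given wall of a given supergravity has a pseudo-supergravity counterpart.

Our purpose is to settle this question in four dimensions. We say that a wall {\it has a dual} if the complexified supergravity, at coupling constant $\rmi g$, has a real slice that contains the cosmology with the same functions $A$ and $\phi$. This is the sense in which the models of \cite{STVP} are dual, and it is made precise in section \ref{ss:real}. For two-derivative supergravity with any $N$, any matter and any gauging, and for any $k$, we prove the following.
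\begin{quote}\it
A domain wall has a dual if and only if it is invariant under an internal symmetry $\cR$ of the supergravity theory such that
\be\label{crit}
\cR^2=(-1)^F\,.
\ee
The wall and the cosmology then preserve the same number of real supersymmetries.
\end{quote}
Here $(-1)^F$ is $+1$ on all bosons and $-1$ on all fermions. The criterion refers only to the original, unitary, theory, and it is usually easy to apply. It yields the result of \cite{STVP} for arbitrary special K\"ahler geometry and for curved walls, and it yields duals for models with hypermultiplets and for $N=8$ supergravity. It also shows that the correspondence can fail, even for a flat half-supersymmetric wall of an $N=2$ theory.

Section \ref{s:sugra} derives the criterion and introduces three classes of models. In section \ref{s:dwc} we match the Killing spinors of walls and cosmologies and apply the results to these models. Section \ref{s:disc} comments on the scope of the results.

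\section{Gauged (pseudo)supergravity}\label{s:sugra}

We consider any standard two-derivative $D=4$ supergravity, without constrained multiplets and with auxiliary fields eliminated. We assume positive kinetic terms, and couplings that are real-analytic in the scalars; analyticity is automatic for $N\ge2$. The constant $g$ multiplies all gauge couplings and, for $N=1$, the superpotential. Dyonic gaugings are included by choosing any symplectic frame in which they are electric. Spinor conventions are those of \cite{STVP}: the $\gamma_\mu$ are real and $\gamma_5$ is imaginary.

\subsection{The complexified theory}

The fields, collectively $\Phi$, are the vierbein $e^a_\mu$, scalars $\phi^m$, vectors $A^I_\mu$, gravitini $\psi^i_\mu,\psi_{\mu i}$ ($i=1,\dots,N$) and multiplets $\lambda_L,\lambda_R$ of spin-$\frac12$ fields. The spinors $\psi^i_\mu$, $\lambda_L$ and the parameters $\epsilon^i$ have $\gamma_5=1$, and the others have $\gamma_5=-1$. When the vectors and fermions vanish, the fermion variations have the universal form (see e.g.\ \cite{Trig})
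\be\label{susy}
\begin{aligned}
\delta\psi^i_\mu&=D_\mu\epsilon^i+g\gamma_\mu S^{ij}\epsilon_j\,,&\qquad
\delta\lambda_L&=f^i_m\gamma^\mu\partial_\mu\phi^m\epsilon_i+gB_i\epsilon^i\,,\\
\delta\psi_{\mu i}&=D_\mu\epsilon_i+g\gamma_\mu\bar S_{ij}\epsilon^j\,,&
\delta\lambda_R&=\bar f_{mi}\gamma^\mu\partial_\mu\phi^m\epsilon^i+g\bar B^i\epsilon_i\,.
\end{aligned}
\ee
The matrices $S=S^T$, $f_m$ and $B$ depend on the scalars, and $D_\mu$ includes the composite R-symmetry connection. We write $f(v)=v^mf_m$.

As in \cite{BHPRV}, we write all bilinears with the Majorana conjugate and then regard $g$ and all the fields as independent complex variables. Functions of the scalars are continued holomorphically to a neighbourhood of the real scalar manifold. The action $\cI_g[\Phi]$ remains supersymmetric, to all orders in the fermions, because its invariance is an analytic identity. The original theory is the fixed set of the antilinear involution
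\be
c:\quad (e,\phi,A_\mu)\to(e,\phi,A_\mu)^*\,,\qquad
(\psi^i,\psi_i,\lambda_L,\lambda_R)\to(\psi_i,\psi^i,\lambda_R,\lambda_L)^*\,.
\ee
Its reality means that
\be\label{real}
\cI_{g^*}[c\Phi]=\cI_g[\Phi]^*\,,
\ee
and that $c$ maps the supersymmetry rules at $g$ to those at $g^*$.

By an {\it internal transformation} $\sigma$ we mean an invertible holomorphic map that fixes the vierbein, acts on the scalars by a diffeomorphism and on the vectors by a constant matrix, and acts on each of $\psi^i,\psi_i,\lambda_L,\lambda_R$ by a scalar-dependent matrix on its internal index. The parameters $\epsilon$ transform like the gravitini. We say that $\sigma$ {\it preserves} or {\it reverses} $g$ if
\be\label{pm}
\cI_g[\sigma\Phi]=\cI_{\pm g}[\Phi]
\ee
with the upper or lower sign respectively, and if it relates the supersymmetry rules in the same way. An {\it internal symmetry} is an internal transformation that preserves $g$ and commutes with $c$. When a particular wall is under discussion, these maps need only be defined near its curve $\phi(r)$ in the scalar manifold.

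Every theory has a transformation that reverses $g$. Dimensional analysis, in the form of the `trombone' scaling \cite{CLPS}, shows that
\be\label{scale}
(e,A_\mu)\to\Omega^2(e,A_\mu)\,,\quad(\psi_\mu,\epsilon)\to\Omega(\psi_\mu,\epsilon)\,,\quad
\lambda\to\Omega^{-1}\lambda\,,\quad g\to\Omega^{-2}g
\ee
multiplies the action by $\Omega^4$ and respects the supersymmetry rules. This holds for any complex constant $\Omega\ne0$; complex rescalings of this kind were used in \cite{DK} to study signature reversal. Take $\Omega=\rmi$, and undo the change of sign of the vierbein with the element $-1$ of the complex Lorentz group $\SO(4,\mathbb{C})$, which acts on spinors as $\gamma_5$. It follows that
\be\label{sigma0}
\sigma_0:\quad A_\mu\to-A_\mu\,,\qquad(\psi_\mu,\epsilon)\to\rmi\gamma_5(\psi_\mu,\epsilon)\,,\qquad
\lambda\to-\rmi\gamma_5\lambda
\ee
reverses $g$. It fixes the scalars, commutes with $c$ and with every internal transformation, and satisfies $\sigma_0^2=(-1)^F$. Note also that (\ref{scale}) commutes with internal transformations, so (\ref{pm}) holds for all $g$ if it holds for one non-zero value.

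\subsection{Reality conditions}\label{ss:real}

A {\it pseudo-supergravity} is a slice $\Phi=c'\Phi$, where $c'=\sigma c$ is an involution and $\sigma$ is internal, on which $\cI_{\rmi g}$ is real and which is preserved by supersymmetry transformations with $\epsilon=c'\epsilon$. We do not assume that $c'$ commutes with $c$.

A holomorphic identity that holds on a real slice holds everywhere. Reality of the action is therefore equivalent to $\cI_{\rmi g}[c'\Phi]=\cI_{\rmi g}[\Phi]^*$, and by (\ref{real}) the right hand side is $\cI_{-\rmi g}[c\Phi]$. The same reasoning applies to the supersymmetry rules. Moreover, the cosmology paired with a wall has real $\phi$ and vanishing vectors and fermions, so it lies on the slice precisely when $\sigma$ fixes $\phi(r)$. Thus a wall has a dual if and only if there is an internal $\sigma$ such that
\be\label{cond}
\sigma\ \hbox{reverses}\ g\,,\qquad c\sigma c=\sigma^{-1}\,,\qquad\sigma\phi(r)=\phi(r)\ \hbox{for all}\ r\,.
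\ee

Suppose first that the wall is invariant under a symmetry $\cR$ obeying (\ref{crit}), and set
\be
\sigma=\sigma_0\cR\,.
\ee
This reverses $g$, fixes the wall, commutes with $c$ and squares to the identity, so (\ref{cond}) holds. The complete action and supersymmetry rules of the dual theory are those of the original theory with $g\to\rmi g$, restricted to $\Phi=\sigma_0\cR\,c\,\Phi$.

This slice is easily described. In normal coordinates about a point of the wall, $\cR$ acts linearly on the bosons with eigenvalues $\pm1$, and their reality properties are those of table \ref{t:real}. At such a point $\cR$ acts on $\epsilon^i$ by a unitary matrix $J$, with
\be\label{J}
J^2=-1\,,\qquad JSJ^T=S\,,
\ee
and the spinors obey
\be\label{twist}
\epsilon^i=M^i{}_j(\epsilon_j)^*\,,\qquad M=\rmi J\,.
\ee
The matrix $M$ is hermitian, and for $N=2$ this is the twisted condition of \cite{PvNS,dWZ,STVP}.

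\begin{table}[ht]
\caption{\it Bosons of the dual theory. Imaginary fields have kinetic terms of the wrong sign.}\label{t:real}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
&$\cR=+1$&$\cR=-1$\\
\hline
scalars&real&imaginary\\
vectors&imaginary&real\\
\hline
\end{tabular}
\end{center}
\end{table}

For the converse, let $\sigma$ be any solution of (\ref{cond}). It need not have finite order, nor map real fields to real fields. We shall extract from it a real involution, by adapting the polar decomposition argument used for real forms of Lie algebras \cite{Helg}.

Fix a point $\phi_0$ of the wall. Use normal coordinates centred at $\phi_0$, and unitary frames for the fermions that are parallel along the geodesics from $\phi_0$. The kinetic terms at $g=0$ are invariant under $\sigma$, so $\sigma$ preserves $h_{mn}$ and the composite connections. Since it fixes $\phi_0$, it maps geodesics from $\phi_0$ to geodesics from $\phi_0$, and parallel frames to parallel frames. In these variables it is therefore a {\it constant linear map} on the finite-dimensional complex space $E$ spanned by the internal indices of $\phi,A_\mu,\psi^i,\psi_i,\lambda_L,\lambda_R$.

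This map preserves a symmetric bilinear form $(\ ,\ )$ on $E$, made from the scalar and vector kinetic matrices at $\phi_0$ and the pairing of left-handed with right-handed fermion indices. Positivity of the kinetic terms says that $\langle x|y\rangle=(cx,y)$ is a positive hermitian form. By (\ref{cond}),
\be
\langle\sigma x|y\rangle=(\sigma^{-1}cx,y)=(cx,\sigma y)=\langle x|\sigma y\rangle\,.
\ee
Hence $\sigma$ is diagonalizable, with real non-zero eigenvalues. Let $\hat\sigma$ be the internal transformation obtained by replacing each eigenvalue by its sign, so that $\hat\sigma^2=1$. It has three further properties.

\begin{itemize}
\item It commutes with $c$, because $c$ maps the eigenspace of $\sigma$ with eigenvalue $s$ to that with eigenvalue $1/s$, which has the same sign.
\item It fixes the wall near $\phi_0$, because the wall lies in the eigenspace with $s=1$.
\item It reverses $g$. To see this, expand the action in monomials in the eigenfields of $\sigma$ and their derivatives. Each monomial is multiplied under $\sigma$ by the product of the eigenvalues of its factors. Up to total derivatives, (\ref{pm}) allows at order $g^n$ only those monomials for which this product is $(-1)^n$. The product of their signs is then also $(-1)^n$, so $\hat\sigma$ satisfies (\ref{pm}) with the lower sign. The argument for the supersymmetry variation of an eigenfield is the same, with the product divided by the eigenvalue of that field.
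\end{itemize}

The linearizations of $\sigma$ and $\hat\sigma$ are parallel along any curve that they fix, so $\hat\sigma$ is also the sign of $\sigma$ at neighbouring points of the wall. Such a transformation is determined by its linearization at a fixed point, so the involutions constructed at different points $\phi_0$ fit together along the whole wall. Finally,
\be
\cR=\sigma_0^{-1}\hat\sigma
\ee
preserves $g$, commutes with $c$, fixes the wall and squares to $(-1)^F$.

We conclude that a wall has a dual exactly when it is invariant under an internal symmetry obeying (\ref{crit}). No supersymmetry of the wall has been assumed so far.

\subsection{The models}\label{ss:models}

\paragraph{$N=2$ with vector multiplets.}
Take any special K\"ahler manifold, with coordinates $z^m$, K\"ahler potential $\cK$ and section $\cV=\rme^{\cK/2}(Z^I,F_I)$. The symplectic product is $\langle X,Y\rangle=X^IY_I-X_IY^I$, and $\langle\cV,\bar\cV\rangle=\rmi$. A $\U(1)$ gauging is specified by a constant real vector $\cG$ of FI terms. With $w=\langle\cV,\cG\rangle$ and Pauli matrices $\tau_{1,2,3}$, one has \cite{Andr,STVP}
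\be\label{vec}
\begin{gathered}
S=-\rmi w\tau_1\,,\qquad V=4\big(\cK^{m\bar n}D_mw\,\overline{D_nw}-3|w|^2\big)\,,\\
\delta\lambda^{\bar n i}=\gamma^\mu\partial_\mu\bar z^{\bar n}\epsilon^i+2\rmi g\,\cK^{m\bar n}D_mw\,(\tau_1)^{ij}\epsilon_j\,.
\end{gathered}
\ee
The derivative $D_\mu\epsilon^i$ contains $\frac\rmi2{\cal A}_\mu\epsilon^i$, where ${\cal A}_\mu={\rm Im}(\partial_\mu z^m\partial_m\cK)$.

The rigid $\U(1)\subset\SU(2)$ generated by $\rmi\tau_3$ is a symmetry. All bosons are neutral under it and all fermions have charge $\pm1$. Its element $J=-\rmi\tau_3$ thus satisfies (\ref{crit}) and fixes the entire scalar manifold, so {\it every} wall has a dual. The dual theory has $M=\tau_3$, real scalars and imaginary vectors, in agreement with \cite{STVP} for the model considered there. The same $\cR$ serves if isometries of the special K\"ahler manifold are gauged as well.

\paragraph{$N=2$ with one hypermultiplet.}
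Now take no vector multiplets, and one hypermultiplet whose scalars parametrize (up to a fixed scale) the hyperbolic space
\be
H^4:\qquad X_0^2-|X_1|^2-|X_2|^2=1\,,\qquad X_0>0\,,\quad X_1,X_2\in\mathbb{C}\,.
\ee
Let the graviphoton gauge the Killing vector $v$ that rotates $X_1$ and $X_2$ with angular velocities $\omega_1>\omega_2>0$. The triplet ${\bf I}$ of complex structures obeys $f({\bf I}y)=f(y){\bf q}$ for any tangent vector $y$, where ${\bf q}$ is a triplet of unit imaginary quaternions, viewed as $2\times2$ matrices. With $\varepsilon=\rmi\tau_2$, and a suitable normalization of $v$, the standard couplings \cite{Andr} are
\be\label{hyp}
\bar S=({\bf P}\cdot{\bf q})\,\varepsilon\,,\qquad B=4f(v)\varepsilon\,,\qquad
D_m{\bf P}=({\bf I}v)_m\,,\qquad V=8|v|^2-12W^2\,,
\ee
where ${\bf P}$ is the moment map and $W=|{\bf P}|$.

The moment map is proportional to the self-dual part of $\nabla v$. This 2-form is the tangential projection of a constant 2-form on $\mathbb{R}^{4,1}$. On the unit hyperboloid its squared norm is $\sum_j\omega_j^2(1+|X_j|^2)$ and its Pfaffian is $\pm\omega_1\omega_2X_0$. Choosing the senses of rotation to give the upper sign, we get
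\be\label{Whyp}
W^2\propto\omega_1^2\big(1+|X_1|^2\big)+\omega_2^2\big(1+|X_2|^2\big)+2\omega_1\omega_2X_0\,.
\ee
The only critical point of $W$ is its minimum at $X_1=X_2=0$, which is a supersymmetric adS vacuum.

The rotation $X_2\to-X_2$ preserves $v$. It acts on the gravitini and hyperini through its lift to ${\rm Spin}(4)=\SU(2)\times\SU(2)$, whose square is $(-1,-1)$, so it obeys (\ref{crit}). Walls with $X_2=0$ therefore have a dual, with a scalar manifold of signature $(2,2)$, and so do walls with $X_1=0$. We shall see that no other wall does.

\paragraph{$N=8$.}
In the $\SO(8)$-gauged theory \cite{dWN}, or any of its dyonic deformations \cite{DIT}, the fermions carry an odd number of gravitino indices and the bosons an even number. Hence any $J\in\SO(8)$ with $J^2=-1$ on the gravitini obeys (\ref{crit}).

Under the commutant $\U(4)$ of $J$, the scalars split into $(p,4-p)$-forms, on which $\cR=(-1)^p$. So $1+36+1=38$ scalars are real and $16+16=32$ are imaginary. The 16 vectors of $\U(4)$ are imaginary and the other 12 are real. As the coupling constant is imaginary, it is the latter that gauge non-compact generators, and the gauge algebra is $\mathfrak{so}^*(8)\cong\mathfrak{so}(6,2)$. The matrix $M$ has signature $(4,4)$, so $\SU(8)$ becomes $\SU(4,4)$. A maximal dS supergravity with this gauge algebra is expected from M$^*$-theory \cite{Hull,LSW}. Here it is obtained directly in four dimensions, for every value of the dyonic parameter.

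\section{Domain-wall/Cosmology correspondence}\label{s:dwc}

On the configurations (\ref{ansatz}), the vector field equations require $\dot\phi$ to be orthogonal to the gauged Killing vectors. Like (\ref{eom}), this condition is independent of $\zeta$. The $\cR$-invariant walls are therefore in one-to-one correspondence with those cosmologies of the dual theory in which the vectors and the imaginary scalars vanish. It remains to compare their supersymmetries.

\subsection{Killing spinors}

We set (\ref{susy}) to zero, with $g\to\zeta g$, and at first impose no reality condition on $\epsilon$. We make no ansatz for its dependence on the coordinates. Define
\be
\nu=\zeta^{-1}\gamma^r\,,\qquad\nu^2=1\,,\qquad
\Psi=\begin{pmatrix}\epsilon^i\\ \nu\epsilon_i\end{pmatrix}.
\ee
Thus $\nu=\gamma_3$ for a wall and $\nu=\rmi\gamma_0$ for a cosmology, and $\Psi$ consists of $2N$ left-handed spinors.

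Let $\alpha$ label an orthonormal frame of $d\hat s^2$, with covariant derivative $\hat\nabla_\alpha$. Along the slices, $D_\alpha=\hat\nabla_\alpha+\frac12\rme^A\dot A\,\gamma_\alpha\gamma^r$. Using $\gamma^r=\zeta\nu$, $\gamma_r=\zeta^3\nu$ and $\{\nu,\gamma_\alpha\}=0$, we find that the Killing spinor equations are
\begin{align}
\hat\nabla_\alpha\Psi+\tfrac12\zeta\gamma_\alpha\nu K\Psi&=0\,,\label{k1}\\
(D_r+L)\Psi=0\,,\qquad C\Psi&=0\,,\label{k2}
\end{align}
where
\be\label{KLC}
K=\rme^A\begin{pmatrix}\dot A&2gS\\-2g\bar S&-\dot A\end{pmatrix},\quad
L=g\begin{pmatrix}0&S\\\bar S&0\end{pmatrix},\quad
C=\begin{pmatrix}gB&f(\dot\phi)\\\bar f(\dot\phi)&g\bar B\end{pmatrix}.
\ee
These matrices depend only on $r$, act only on internal indices, and {\it do not involve $\zeta$}. Equation (\ref{k1}) gives $[\hat\nabla_\alpha,\hat\nabla_\beta]\Psi=\frac12\zeta^2\gamma_{\alpha\beta}K^2\Psi$, while the curvature of the slice gives $-\frac12\zeta^2k\gamma_{\alpha\beta}\Psi$. Its integrability condition is therefore
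\be\label{K2}
K^2\Psi=-k\Psi\,.
\ee

Let $U$ be the space of $\mathbb{C}^{2N}$-valued functions $u(r)$ such that $K^2u=-ku$ and both $u$ and $Ku$ solve (\ref{k2}). This space has dimension at most $2N$, it is mapped to itself by $K$, and it is the same for the wall and the cosmology.

If $\Psi$ is a Killing spinor then $\hat\nabla_\alpha\Psi$ also solves (\ref{k2}), and by (\ref{k1}) so does $K\Psi$. Hence $\Psi$ is a $U$-valued two-component spinor field on the slice. Conversely, on such fields (\ref{k2}) holds identically, and (\ref{k1}) is the equation of parallel transport for a connection that is flat by (\ref{K2}). Since the slice is simply connected, the value of $\Psi$ at one of its points may be chosen freely, and
\be\label{iso}
\{\hbox{complex Killing spinors}\}\cong U\otimes\mathbb{C}^2\qquad\hbox{for both }\zeta=1\hbox{ and }\zeta=\rmi\,.
\ee
Explicitly, for $k=0$ and Cartesian coordinates $y^\alpha$, the solutions are spanned by
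\be
\Psi=\big(1-\tfrac12\zeta y^\alpha\gamma_\alpha\nu K\big)\,u(r)\otimes\xi_0\,,
\ee
with $u\in U$ and constant $\xi_0$. For $k\neq0$ they are spanned by $u(r)\otimes\xi(y)$, where $u\in U$ and
\be\label{xi}
Ku=\rmi\kappa u\,,\qquad\kappa^2=k\,,\qquad
\hat\nabla_\alpha\xi=-\tfrac\rmi2\kappa\zeta\gamma_\alpha\nu\,\xi\,.
\ee

We now impose reality. The wall is fixed by $c$, so $c$ acts as an antilinear involution on its complex Killing spinors. If there is a dual, $c'$ acts in the same way on those of the cosmology. The fixed set of an antilinear involution has real dimension equal to the complex dimension of the space on which it acts. Both solutions therefore preserve exactly $2\dim U$ real supersymmetries. This completes the proof of the result stated in the Introduction.

\subsection{Domain walls}

For a flat wall, let $N_0$ be the dimension of the kernel of $K$ on $U$. The wall then has $N_0$-extended $D=3$ Poincar\'e supersymmetry. For an adS-sliced wall, let $N_\pm$ be the dimensions of the eigenspaces $K=\pm\rmi$. The wall then has $(N_+,N_-)$ supersymmetry.

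Write $u=(a,b)$, and define $c\,u=(b^*,a^*)$. Inspection of (\ref{KLC}) shows that this map preserves (\ref{k2}) and anticommutes with $K$. Being antilinear, it is a real structure on each of the eigenspaces $K=0,\pm\rmi$ in $U$. A symmetry $\cR$ that fixes the wall acts on $U$ as ${\rm diag}(J,J^*)$, and commutes with both $K$ and $c$. If it obeys (\ref{crit}) it is a complex structure on the real part of each eigenspace. Hence
\be\label{even}
\hbox{\it a wall with a dual has even $N_0$, or even $N_+$ and even $N_-$.}
\ee
For adS vacua this reproduces the restriction of $D=4$ dS superalgebras to even $N$ \cite{PvNS}.

The matrix $M$ is also restricted. If $M=\pm1$ then (\ref{J}) gives $S=0$ on the wall. For a supersymmetric wall, (\ref{K2}) then gives $\rme^{2A}\dot A^2=-k$, so that spacetime is flat. In all other cases $M$, which is the kinetic matrix of the gravitini, is indefinite. So no dual of a supersymmetric wall with non-zero spacetime curvature is free of ghosts, and for $N=1$ no such dual exists at all.

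Table \ref{t:N8} shows the outcome for some well-known walls of the $N=8$ theory of \cite{dWN}. The negative entries follow from (\ref{even}). For the others we need an element $J$ of the stabilizer with $J^2=-1$:
\begin{itemize}
\item The Coulomb branch walls have diagonal scalars in ${\rm SL}(8,\mathbb{R})/\SO(8)$. They are fixed by a rotation through $\pi$ in a coordinate plane. The gravitini are spinors of this $\SO(8)$, so the rotation squares to $-1$ on them.
\item Under $\SO(4)\times\SO(4)$ the gravitini form $({\bf4},{\bf1})+({\bf1},{\bf4})$, and we take a complex structure in each factor.
\item The group $\SU(3)\times\U(1)^2$ contains a maximal torus of $\SO(8)$, and hence a complex structure.
\item Under the $\SU(3)\times\U(1)$ of the $N_0=2$ flow, the gravitini form ${\bf3}_{1}+\bar{\bf3}_{-1}+{\bf1}_{3}+{\bf1}_{-3}$ \cite{NW}. All charges are odd, so the $\U(1)$ rotation through $\pi/2$ squares to $-1$.
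\end{itemize}

\begin{table}[ht]
\caption{\it Supersymmetric walls of $\SO(8)$-gauged $N=8$ supergravity. The last column gives the number of real supersymmetries of the dual cosmology.}\label{t:N8}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
wall&$k$&$N_0$ or $(N_+,N_-)$&cosmology\\
\hline
$\SO(8)$ vacuum&0&8&32\\
Coulomb branch \cite{CGLP}&0&8&16\\
$\SU(3)\times\U(1)$ flow \cite{CPW}&0&2&4\\
$G_2$ flow \cite{BHPW}&0&1&no dual\\
\hline
$\SO(4)\times\SO(4)$ Janus \cite{DEGK,BPW}&1&$(4,4)$&16\\
$\SU(3)\times\U(1)^2$ Janus \cite{BPW}&1&$(0,2)$&4\\
$G_2$ Janus \cite{BPW}&1&$(0,1)$&no dual\\
\hline
\end{tabular}
\end{center}
\end{table}

The condition (\ref{even}) is not sufficient, as the hypermultiplet model shows. Set $I={\bf P}\cdot{\bf I}/W$ and $q={\bf P}\cdot{\bf q}/W$. By (\ref{hyp}), $\nabla W=Iv$ and $V=8|\nabla W|^2-12W^2$. The usual flow equations (cf.\ \cite{CDKV})
\be\label{flow}
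\dot A=2gW\,,\qquad\dot\phi=-4g\nabla W
\ee
therefore imply (\ref{eom}) with $k=0$, and $\dot\phi$ is orthogonal to $v$. There is one such wall through each point of $H^4$, and by (\ref{Whyp}) all of them approach the adS vacuum as $r\to\infty$.

These walls are half-supersymmetric. Take $u=(a,b)$ with $b=-q\varepsilon a$, so that $\varepsilon a=qb$. The matrix $q\varepsilon$ is symmetric and unitary, which gives $\bar Sa=-Wb$ and $Sb=-Wa$, and hence $Ku=0$. The upper component of $Cu$ is
\be
4gf(v)qb+f(\dot\phi)b=f(4gIv+\dot\phi)\,b=0\,.
\ee
The lower component vanishes too, because the relation between $a$ and $b$ is invariant under $c$. Finally, $D_r{\bf P}=-4g|v|^2{\bf P}/W$, so $q$ is covariantly constant along the wall. The radial equation then reduces to $D_ra=gWa$, which has two independent solutions. Thus $N_0=2$.

Suppose that such a wall has a dual. Since $S\ne0$, (\ref{J}) forces $J$ to have one eigenvalue $\rmi$ and one eigenvalue $-\rmi$. This has two consequences. First, $\cR$ rotates the triplet ${\bf I}$ through $\pi$, so it is a non-trivial isometry of $H^4$ (on which every local isometry is global). Second, $\det J=1$. The variation of the graviphoton is proportional to $\varepsilon_{ij}\bar\epsilon^i\psi^j_\mu$ plus its conjugate, so the graviphoton is invariant, and $\cR$ must then preserve $v$.

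For $\omega_1>\omega_2>0$, the only isometries that preserve $v$ are the phase rotations of $X_1$ and $X_2$, and these act freely where $X_1X_2\ne0$. Therefore {\it a wall of this model has a dual if and only if $X_1X_2=0$ along it}. The generic solution of (\ref{flow}) has none, although the adS vacuum that it approaches does.

\subsection{Cosmologies}

In the vector multiplet models with FI gauging, the flat and closed pseudo-supersymmetric cosmologies can be given for arbitrary special geometry. We work where $w\neq0$. If $U\ne0$ it contains an eigenvector $u=(a,b)$ with $Ku=\rmi\kappa u$, where $\kappa=0,\pm1$. Setting $H=\dot A-\rmi\kappa\rme^{-A}$, the eigenvalue equation reads $2gSb=-Ha$ and $2g\bar Sa=-H^*b$. By (\ref{vec}) this requires
\be\label{b1}
H=2gw\,\rme^{-\rmi\theta}\,,\qquad b=-\rmi\,\rme^{-\rmi\theta}\tau_1a\,,
\ee
for some real $\theta(t)$. The equation $Cu=0$ becomes
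\be\label{b2}
\dot z^m=-2g\,\rme^{\rmi\theta}\cK^{m\bar n}\overline{D_nw}\,.
\ee
The remaining equations are $2\dot a=(H-\rmi{\cal A}_t)a$ and $2\dot b=(H^*+\rmi{\cal A}_t)b$. They are compatible with (\ref{b1}) if and only if
\be\label{b3}
\dot\theta+{\cal A}_t=-\kappa\rme^{-A}\,,
\ee
and then $a=\rme^{(A+\rmi\theta)/2}a_0$ for any constant doublet $a_0$. Equations (\ref{b1})--(\ref{b3}) and their first derivatives imply (\ref{eom}). The pseudo-Killing spinors are
\be\label{pks}
\epsilon^i=\rme^{(A+\rmi\theta)/2}\xi^i\,,\qquad
\epsilon_i=\rme^{(A-\rmi\theta)/2}\gamma_0(\tau_1\xi)_i\,,
\ee
where the left-handed doublet $\xi(y)$ satisfies
\be
\hat\nabla_\alpha\xi=\tfrac\rmi2\kappa\gamma_\alpha\gamma_0\,\xi\,,\qquad\xi=\rmi\tau_2\gamma_0\,\xi^*\,.
\ee
The first equation is (\ref{xi}), and the second is (\ref{twist}) with $M=\tau_3$. So $\xi$ is a symplectic-Majorana Killing spinor of $\mathbb{E}^3$ or $S^3$, with four real parameters.

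The bosonic equations integrate to algebraic `stabilization' equations, as is known for walls \cite{BCL} and for fake supergravity \cite{MP}. Let $Y=\rme^{A-\rmi\theta}\cV$. From $\dot\cV=\dot z^mD_m\cV-\rmi{\cal A}_t\cV$ and (\ref{b1})--(\ref{b3}) we get
\be
\dot Y=2g\,\rme^A\big(\bar w\cV-\cK^{m\bar n}\overline{D_nw}\,D_m\cV\big)\,.
\ee
Expanding $\cG$ in the basis formed by $\cV$, $D_m\cV$ and their conjugates shows that the imaginary part of the bracket is $-\frac12\cG$. Hence
\be\label{stab}
{\rm Im}\,Y={\cal C}-g\varrho\,\cG\,,\qquad\dot\varrho=\rme^A\,,\qquad\kappa=-2g\langle{\cal C},\cG\rangle\,,
\ee
for a constant real vector ${\cal C}$. The last relation is the imaginary part of the first equation in (\ref{b1}). Conversely, differentiating (\ref{stab}) and expanding in the same basis returns (\ref{b1})--(\ref{b3}).

The model of \cite{STVP} has $Z^I=(1,z)$, $F_I=\frac\rmi2(-1,z)$ and $w=\rme^{\cK/2}$. After a shift of $\varrho$, (\ref{stab}) gives
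\be
Y^0=2g\varrho-\frac{\rmi\kappa}{2g}\,,\qquad Y^1={\rm const}\,,\qquad
z=\frac{Y^1}{Y^0}\,,\qquad\rme^{2A}=|Y^0|^2-|Y^1|^2\,.
\ee
For $\kappa=0$ and $Y^1\neq0$ we recover the big bang solution of \cite{STVP}, with $\rme^A\propto\sinh2gt$ and $|z|={\rm sech}\,2gt$. For $\kappa=1$ and $2gY^1=\rme^{\rmi\beta}\sin\delta$, with $0\le\delta<\pi/2$, we find instead
\be\label{bounce}
ds^2=-dt^2+\frac{\cos^2\delta}{4g^2}\cosh^2(2gt)\,ds^2(S^3)\,,\qquad
z=\frac{\rme^{\rmi\beta}\sin\delta}{\cos\delta\,\sinh2gt-\rmi}\,.
\ee
Its pseudo-Killing spinors are (\ref{pks}) with $\theta=\arg(\cos\delta\,\sinh2gt+\rmi)$. Since $|z|\le\sin\delta<1$, this closed universe is regular at all times. It contracts from the dS vacuum, bounces, and returns to that vacuum. The corresponding wall is the Janus solution of \cite{DEGK,BPW}.

The $N=8$ theory provides a flat cosmology that connects two different supersymmetric dS vacua. The $\SU(3)\times\U(1)$ flow and its two endpoints are fixed by the same $\cR$, so all three have duals in a single pseudo-supergravity. The cosmology preserves four supersymmetries, and runs from a dS vacuum with 8 supersymmetries at $t\to-\infty$ to one with 32 at $t\to+\infty$. This bosonic solution was recently studied in \cite{Gul2}, in a theory in which it breaks supersymmetry.

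\section{Discussion}\label{s:disc}

The isomorphism (\ref{iso}) holds whether or not a wall has a dual. The cosmology paired with a supersymmetric wall therefore always admits complex pseudo-Killing spinors, and the obstruction that we have found cannot be seen in a `fake' setting \cite{ST}, where spinors obey no reality condition. It appears only when these spinors are required to generate symmetries of a real action. It did not arise in \cite{STVP} because Maxwell-Einstein models have an R-symmetry that no scalar field can break. Once scalars carry R-charge, the existence of a dual depends on the solution as well as on the model.

The negative results concern real slices of the complexification of the given theory. They do not prevent a bosonic truncation from being embedded in an unrelated supergravity, and they do not apply to theories with non-linearly realized supersymmetry such as those of \cite{Gul1}. The positive results are classical. For a general scalar manifold they define the dual theory in a neighbourhood of the fixed set of $\cR$, which contains all the cosmologies in question. The ghost fields vanish on these cosmologies, but we have seen that no choice of reality condition removes them from the theory.

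Our argument uses four dimensions in the construction of $\sigma_0$ and in the action of complex conjugation on chirality. We have not determined the analogous criterion in other dimensions, where it should account for the examples of \cite{BHPRV,Vaula}.

In holographic terms, the criterion asks that a renormalization group flow, or an interface, leave unbroken a $\mathbb{Z}_4$ R-symmetry that squares to fermion parity on the operators dual to the supergravity fields. This can be tested in the field theory without solving any bulk equation. It may thus help to select the three-dimensional theories from which a supersymmetric dS/CFT correspondence could be obtained by continuation.

\end{document}
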